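# Edge weights in the block graph of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of complex irreducible characters common to the principal blocks of a finite group for two different primes. Suppose that some composition factor has rank at least $m\ge2$ at both primes. We prove that this number is then at least the number of partitions of $m+1$. The bound is attained for every pair of primes and every $m$. For simple groups it extends the theorem of Brough, Liu and Paolini on the completeness of block graphs, which is the case $m=1$.

## 1 Introduction

The distribution of characters into blocks for several primes was investigated by Bessenrodt, Malle and Olsson [BMO] and by Bessenrodt and Zhang [BZ]. Brough, Liu and Paolini [BLP] introduced the *block graph* of a finite group, in which two prime divisors of the order are adjacent when their principal blocks share a nontrivial irreducible character. They proved that it is complete for every nonabelian simple group other than $J_1$ and $J_4$.

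Later work has mostly concerned the existence of one such character. Liu, Willems, Xiong and Zhang [LWXZ] related it to nilpotent Hall subgroups. Navarro, Rizo and Schaeffer Fry [NRS] and Bartelt [Ba] required in addition that its degree be divisible by neither prime. Navarro, Schaeffer Fry and Tiep [NST] studied the size of the intersection in relation to a local subgroup. Here we ask how small the intersection can be.

Throughout, $\ell_1$ and $\ell_2$ are different primes. We write $B_\ell(G)$ for the set of irreducible characters in the principal $\ell$-block of $G$, $m_\ell(G)$ for the largest rank of an elementary abelian $\ell$-subgroup of $G$, and $P(n)$ for the number of partitions of $n$.

**Definition 1.1.** Put $B(G)=B_{\ell_1}(G)\cap B_{\ell_2}(G)$ and $m(G)=\min\{m_{\ell_1}(G),m_{\ell_2}(G)\}$. We call $|B(G)|$ the *weight* of $\{\ell_1,\ell_2\}$ in the block graph of $G$.

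The edges are thus the pairs of weight at least $2$. Our first result is the optimal lower bound for the weights of a simple group in terms of $m$.

**Theorem 1.2.** *Let $S$ be a finite nonabelian simple group and $m=m(S)$. Then*
$$|B(S)|\ge P(m+1),$$
*unless $S=J_1$ and $\{\ell_1,\ell_2\}=\{3,5\}$, or $S=J_4$ and $\{\ell_1,\ell_2\}=\{5,7\}$. For all $\ell_1,\ell_2$ and all $m\ge1$, equality holds for infinitely many $S$.*

The case $m=1$ is the theorem of [BLP], which gives the bound $2$ for every $m\geq1$. Once $m\ge2$, simplicity is not needed.

**Theorem 1.3.** *If a finite group $G$ has a composition factor $S$ with $m(S)\ge2$, then $|B(G)|\ge P(m(S)+1)$.*

For $m(S)=1$ this fails infinitely often. Let $G$ be $\mathrm{PSL}_2(r^2)$ extended by the field automorphism $\sigma$ of order $2$, and let $\ell_1\mid r-1$ and $\ell_2\mid r+1$ be odd. The only candidates for $B(G)$ are the extensions $\chi$ of the trivial and Steinberg characters. For $\chi\neq1_G$, the ratio $\chi(\sigma)/\chi(1)\in\{-1,\pm1/r\}$ is not $1$ modulo both primes, so $B(G)=\{1_G\}$. The underlying difficulty, that the two primes may select different extensions of a character, was pointed out in [NRS].

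The contributions of different composition factors can also be added.

**Corollary 1.4.** *For every finite group $G$ we have*
$$|B(G)|\ge1+\sum_S\bigl(P(m(S)+1)-2\bigr),$$
*where $S$ runs over the composition factors with $m(S)\geq 2$, counted with multiplicity. In particular, fewer than $|B(G)|$ composition factors have rank at least $2$ at both primes.*

The proofs use the classification of finite simple groups and published character tables. Their combinatorial part constructs many partitions with two prescribed cores, extending the idea of the single partition used in [BMO]. The smallest partitions with two given cores were studied by Fayers [Fa], and intersections of generalized Harish-Chandra series are considered in [CM].

Section 2 contains preliminaries and Section 3 the combinatorial construction. Section 4 produces characters of simple groups, and Section 5 deals with their extensions to almost simple groups. The results above are proved in Section 6.

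## 2 Preliminaries

### 2.1 Partition numbers

Let $P_k(n)$ be the number of $k$-tuples of partitions of total size $n$.

**Lemma 2.1.** *Let $w\ge2$ and $\tau=\max\{2,\lfloor w/2\rfloor\}$.*

* (a) $P(w+1)\le P(w)+P(w-1)\le2P(w)-1$.
* (b) $P(w+1)\le1+\sum_{j=0}^{w-1}P(j)$.
* (c) $P(2w+1)\le\sum_{t=0}^{\tau-1}P_2(w-t)\le\sum_{j=1}^wP_2(j)\le\frac12P_4(w)$.
* (d) *If $k\ge4$ and $j\ge2$, or $k\ge6$ and $j=1$, then $P_k(j)\ge2P(2j+1)\ge P(2j+2)$.*

*Proof.* For (a), delete a part $1$ if there is one, and otherwise replace the smallest part $k$ by $k-2$ parts $1$. For (b), delete the largest part of any partition other than $(1^{w+1})$.

Taking $2$-cores and $2$-quotients gives $P(2w+1)=\sum_tP_2(w-t)$, where $t\le w$ and $2t+1$ is triangular. These $t$ lie in $\{0,1,7,10,22,\dots\}$, so there are at most $\tau$ of them. This gives the first inequality in (c). The last follows from $P_4(w)=\sum_jP_2(j)P_2(w-j)$. Finally, (d) follows from (a), (c) and $P_k(1)=k$. ∎

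### 2.2 Principal blocks and normal subgroups

Let $N\trianglelefteq K$ and $R\in\mathrm{Syl}_\ell(N)$. Besides the basic theory in [Nav], we use the following facts.

* **(B1)** We have $\chi\in B_\ell(K)$ if and only if the sum of $\chi$ over the $\ell$-regular elements is nonzero [Nav, Chapter 3].
* **(B2)** If $K/N$ is an $\ell$-group, or if $C_K(R)\le N$, then only the principal block of $K$ covers the principal block of $N$ [Nav, Chapter 9].
* **(B3)** If $\ell\nmid|K:N|$ and $K=NC_K(R)$, then restriction is a bijection $B_\ell(K)\to B_\ell(N)$ [Al, Da].

**Lemma 2.2.** *In the situation of (B3), if $\chi\in B_\ell(K)$ and $N\le H\le K$, then $\chi_H\in B_\ell(H)$.*

*Proof.* Summing $\chi$ over the $\ell$-regular elements of each coset of $N$ defines a class function on $K/N$. For $\beta\in\mathrm{Irr}(K/N)$, the character $\beta\chi$ lies in $B_\ell(K)$ exactly when $\beta=1$. By (B1), the class function is therefore a nonzero constant. Now apply (B1) to $H$. ∎

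Let $S$ be nonabelian simple, $A=\mathrm{Aut}(S)$ and $R_i\in\mathrm{Syl}_{\ell_i}(S)$.

**Definition 2.3.** A group $H=S\langle\sigma\rangle\le A$ is *admissible* if $|H:S|$ is prime to $\ell_1\ell_2$ and $H=SC_H(R_1)=SC_H(R_2)$. A character $\theta\in B(S)$ is *persistent* if it has an extension in $B(H)$ for every admissible $H$. A set $X\subseteq\mathrm{Irr}(S)$ is *$m$-large* if $1_S\in X$, $|X|\ge P(m+1)$, and $X$ meets at least $P(m+1)-1$ orbits of $A$.

Any three characters including $1_S$ form a $2$-large set. Sections 4 and 5 will establish the following statement.

**Theorem 2.4.** *If $m=m(S)\ge2$, then $S$ has an $m$-large set of persistent characters.*

**Lemma 2.5.** *A real character $\theta\in B(S)$ is persistent if it has an extension in $B(H)$ for every admissible $H$ with $H/S$ a $2$-group. In particular, it is persistent if $2\in\{\ell_1,\ell_2\}$.*

*Proof.* Let $H$ be admissible and let $\theta_i\in B_{\ell_i}(H)$ extend $\theta$. By uniqueness in (B3), both $\theta_i$ are real. Hence $\theta_1=\epsilon\theta_2$ for some $\epsilon\in\mathrm{Irr}(H/S)$ with $\epsilon^2=1$. By the hypothesis and (B3), $\epsilon$ is trivial on the Sylow $2$-subgroup of $H/S$. So $\epsilon=1$. ∎

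### 2.3 Groups of Lie type

We count the Tits group as sporadic. Let $S=\mathbf G^F/Z(\mathbf G^F)$ be simple of Lie type over $\mathbb F_q$ of characteristic $p$, with $\mathbf G$ simply connected. Let $A_0$ be its group of inner-diagonal automorphisms and $\mathrm{St}$ its Steinberg character.

In the Suzuki and Ree groups, an odd prime $\ell\ne p$ has rank at least $2$ only if $S={}^2F_4(q)$, $q=2^{2k+1}$ and $\ell\mid q^4-1$. The rank is then $2$.

For the other groups and $\ell\neq p$, let $e=e_\ell(q)$ be the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$. Let $a(e)$ be the multiplicity of the cyclotomic polynomial $\Phi_e$ in the order polynomial of $\mathbf G^F$. Let $\mathcal U_e$ be the set of constituents of $R_{\mathbf L}^{\mathbf G}(1)$, where $\mathbf L$ is the centralizer of a Sylow $e$-torus.

* **(L1)** For odd $\ell$, the $\ell$-ranks of $S$ and $\mathbf G^F$ are at most $a(e)$ [GLS, §4.10].
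* **(L2)** We have $\mathcal U_e\subseteq B_\ell(S)$, and the unipotent extensions of these characters to $A_0$ lie in $B_\ell(A_0)$ [KM, Theorem A].
* **(L3)** If $e$ is regular, that is, if $\mathbf L$ is a torus, then $\mathcal U_e$ consists of the unipotent characters whose degree polynomial is prime to $\Phi_e$. For classical groups, $\mathcal U_e$ is described by cores, as recalled in Section 3 [BMM].
* **(L4)** Unipotent characters of classical groups are rational. Unipotent characters are $A$-invariant, apart from the pairs labelled by degenerate symbols, two triples in $D_4(q)$, and some pairs in $B_2(2^k)$, $G_2(3^k)$ and $F_4(2^k)$ [Ma08, Theorem 2.5].
* **(L5)** If $S$ is classical and $q$ is odd, then all Lusztig series labelled by $2$-elements lie in the principal $2$-block of $\mathbf G^F$ [CE, Theorem 21.14].
* **(L6)** For every $S$ of Lie type, $B_p(S)=\mathrm{Irr}(S)\setminus\{\mathrm{St}\}$ [CE, Theorem 6.18], and the centralizer in $A$ of a Sylow $p$-subgroup of $S$ is a $p$-group [BZ, Lemma 2.2].

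## 3 Partitions and symbols with two prescribed cores

Let $\Lambda$ be an abelian group, let $u,v,o\in\Lambda$, and let $h:\Lambda\to\mathbb Z$ satisfy $h(x+v)=h(x)+1$. We call $h(x)$ the *height* of $x$. Put $\Sigma=\{x:h(x)<0\}$, and assume that $w=h(o)\ge2$.

A *configuration* is a set $(\Sigma\setminus Y')\cup Y$, with $Y\subseteq\Lambda\setminus\Sigma$ and $Y'\subseteq\Sigma$ finite, such that $Y$ and $Y'\cup\{o\}$ have the same sum and the same images, as multisets, in both $\Lambda/\mathbb Zu$ and $\Lambda/\mathbb Zv$.

**Lemma 3.1.**

* (a) *If $h^{-1}(0)$ has at least two elements and meets every coset of $\mathbb Zu$, then there are at least $P(w+1)$ configurations.*
* (b) *Let $\Theta$ be a union of cosets of $\mathbb Zv$ such that $o\notin\Theta$ and $\Theta\cap h^{-1}(0)$ meets every coset of $\mathbb Zu$. Then for $0\le j\le w$ there are at least $P(j)$ configurations with $Y\setminus\Theta=\{o-jv\}$ and $Y'\subseteq\Theta$.*

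*Proof.* (a) Translating by $v$, we see that every coset of $\mathbb Zu$ contains points of every height. The beta-set $\{\mu_i-i+1:i\ge1\}$ of a partition $\mu$ of $w$ arises from $\mathbb Z_{<0}$ by adding distinct $\alpha_0,\dots,\alpha_k\ge0$ and deleting distinct $\beta_1,\dots,\beta_k<0$, where
$$\sum_{t=1}^k(\alpha_t-\beta_t)=w-\alpha_0.$$
Put $y_0=o-(w-\alpha_0)v$ and $y'_0=o$. For $t=1,\dots,k$, choose $y_t$ and define $y_t'$ by
$$h(y_t)=\alpha_t,\qquad y_t\equiv y'_{t-1}\pmod{\mathbb Zu},\qquad y'_t=y_t-(\alpha_t-\beta_t)v.$$
Then $y'_k\equiv y_0\pmod{\mathbb Zu}$. Hence $Y=\{y_0,\dots,y_k\}$ and $Y'=\{y'_1,\dots,y'_k\}$ define a configuration, and their heights determine $\mu$.

If $\mu\ne(w)$, then $k\ge1$, and we obtain a second configuration with the same heights as follows. If $y_0\equiv o\pmod{\mathbb Zu}$, start the chain at any other point $y_1$ of height $\alpha_1$. It closes up because $y'_k\equiv y_1$. If $y_0\not\equiv o$, exchange the roles of $\alpha_0$ and $\alpha_1$. The point of height $\alpha_0$ is now congruent to $o$, so it has changed. This gives $2P(w)-1$ configurations, and Lemma 2.1(a) applies.

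(b) The Frobenius coordinates of a partition of $j$ give distinct $\alpha_1,\dots,\alpha_k\ge0$ and distinct $\beta_1,\dots,\beta_k<0$ with $\sum(\alpha_t-\beta_t)=j$. Put $y_0=o-jv$ and choose the chain above inside $\Theta$. ∎

**Corollary 3.2.** *Let $1\le d_1\le d_2$, $d_2\ge2$ and $w=\lfloor n/d_2\rfloor\ge2$. At least $P(w+1)$ partitions of $n$ have the same $d_1$-core and the same $d_2$-core as $(n)$.*

*Proof.* Take $\Lambda=\mathbb Z$, $u=d_1$, $v=d_2$, $o=n$ and $h(x)=\lfloor x/d_2\rfloor$. The configurations are the beta-sets of the partitions in question. ∎

For $\mathrm{PSL}_n(q)$, the set $\mathcal U_e$ is labelled by the partitions with the same $d$-core as $(n)$, where $d=e$. The same holds for $\mathrm{PSU}_n(q)$, with $d$ defined by $\Phi_d(-x)=\pm\Phi_e(x)$. Here $a(e)=\lfloor n/d\rfloor$ if $d>1$, and $a(e)=n-1$ if $d=1$.

Now let $S$ have type $B_n$ or $C_n$ $(n\ge2)$, or $D_n$ or ${}^2D_n$ $(n\ge4)$. We regard a symbol as a subset of $\Lambda=\mathbb Z\times\mathbb Z/2$, taken up to shifting and up to swapping its two rows. The trivial character has symbol $\Sigma\cup\{o\}$, where $o=(n,0)$ and $\Sigma$ consists of all $(x,j)$ with $x<0$, together with $(0,1)$ in type $D_n$ and $(0,0)$ in type ${}^2D_n$.

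Put $v_e=(e,0)$ for odd $e$ and $v_e=(e/2,1)$ for even $e$. The *$v_e$-core* of a symbol is obtained by replacing points $x$ by $x-v_e$ for as long as possible. Every symbol of rank $n$ and the given type with the $v_e$-core of $\Sigma\cup\{o\}$ labels members of $\mathcal U_e$. The set $\Sigma$ determines a height function for $v=v_e$, and the order formula gives $h(o)=a(e)$.

Configurations for $u=v_{e_1}$ and $v=v_{e_2}$ preserve the rank and the defect modulo $4$, by the condition on sums. They therefore label members of $\mathcal U_{e_1}\cap\mathcal U_{e_2}$. Two distinct configurations give equivalent symbols only if one is the swap of the other.

**Lemma 3.3.** *If $a=\min\{a(e_1),a(e_2)\}\ge2$, these configurations give at least $P(a+1)$ inequivalent symbols.*

*Proof.* Let $d_1\le d_2$ be the first coordinates of $u$ and $v$, and let $w=a(e_2)$.

Suppose that $d_1<d_2$. The points $(x,j)$ with $1\le x\le d_1$ have height $0$ and meet every coset of $\mathbb Zu$. If the core $\Sigma\cup\{o-wv\}$ is not swap-invariant, Lemma 3.1(a) suffices.

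Otherwise $S$ has type $D_n$ or ${}^2D_n$ and $n=wd_2$. Apply Lemma 3.1(b) with $\Theta=\{(x,j):d_2\nmid x\}$. All the resulting configurations contain the point of $\Sigma$ with first coordinate $0$, and those with $j<w$ do not contain its swap. So we have at least $1+\sum_{j<w}P(j)\ge P(w+1)$ inequivalent symbols.

Suppose that $d_1=d_2=d$, so that $2u=2v=(2d,0)$. Put $j=\lfloor w/2\rfloor$. There are $P_{4d}(j)$ configurations with $(2d,0)$-core $\Sigma\cup\{o-2jv\}$. If $w$ is odd, this core is not swap-invariant. Lemma 2.1(d) now gives the result unless $d=j=1$.

In that case $S$ has type $B_2$, $B_3$, $C_3$ or ${}^2D_4$, and the four symbols are inequivalent. If $w=3$, a fifth is given by $Y=\{(n-3,0),(n-3,1)\}$ and $Y'=\{(n-6,1)\}$. ∎

## 4 Common characters of simple groups

In Sections 4 and 5 we assume that $m=m(S)\ge2$.

### 4.1 Alternating and sporadic groups

We treat $\mathrm{Alt}(6)$ as $\mathrm{PSL}_2(9)$.

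**Proposition 4.1.** *Theorem 2.4 holds for $S=\mathrm{Alt}(n)$ with $n\ne6$.*

*Proof.* Let $\ell_1<\ell_2$, so that $m\le w=\lfloor n/\ell_2\rfloor$. If $\lambda$ has the $\ell_1$-core and $\ell_2$-core of $(n)$, then $\chi^\lambda\in B(\mathrm{Sym}(n))$. The constituents of its restriction to $S$ are persistent, because by (B3) this restriction is irreducible when $\mathrm{Sym}(n)$ is admissible. So we need $P(w+1)$ pairwise nonconjugate such partitions.

Suppose that $\ell_2\ge\ell_1+2$. If $n\not\equiv0,1\pmod{\ell_2}$, the $\ell_2$-core is not self-conjugate, and Corollary 3.2 suffices. Otherwise apply Lemma 3.1(b) with $\Theta=\{x:x\not\equiv0,1\bmod\ell_2\}$. The resulting beta-sets contain neither of $0,1$ when $j<w$, and exactly one when $j=w$. Conjugation replaces a beta-set by the complement of its image under $x\mapsto1-x$. Hence we get $1+\sum_{j<w}P(j)\ge P(w+1)$ nonconjugate partitions.

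If $(\ell_1,\ell_2)=(2,3)$, take the $P_6(j)$ partitions with the $6$-core of $(n)$, where $j=\lfloor n/6\rfloor$. Either $w=2j$, or $w=2j+1$ and no two of them are conjugate. Now use Lemma 2.1(d). ∎

The next lemma uses the characteristic function of the $\ell_1$-regular elements, in the spirit of [Ro].

**Lemma 4.2.** *Let $\ell_1$ be odd. Suppose that a finite group $G$ has $\ell_2$-elements $y,y_0$ with*
$$|C_G(y_0)|_{\ell_1}=1<|C_G(y)|_{\ell_1}<|G|_{\ell_1}.$$
*Then $|B(G)|\ge3$.*

*Proof.* For a class function $\varphi$, let $\varphi^*$ be its projection to the span of $B_{\ell_2}(G)$. For an $\ell_2$-element $x$, let $d^x\varphi$ be the class function on $C_G(x)$ which equals $\varphi(xc)$ at $\ell_2$-regular $c$ and vanishes elsewhere. By Brauer's second and third main theorems, $d^x\varphi^*$ is the projection of $d^x\varphi$ to the span of $B_{\ell_2}(C_G(x))$.

Let $g$ be $\ell_1$-singular. The function $\varphi=\sum_{\chi\in B_{\ell_1}(G)}\overline{\chi(g)}\chi$ vanishes on $\ell_1$-regular elements. So $d^{y_0}\varphi=0$, and
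$$0=\varphi^*(y_0)=\sum_{\chi\in B(G)}\overline{\chi(g)}\chi(y_0).$$
Thus $|B(G)|\ge2$. Suppose that $B(G)=\{1_G,\chi\}$. Then $\chi$ is rational, so it takes a constant value $\epsilon=\pm1$ on the $\ell_1$-singular elements.

Let $\iota$ be the characteristic function of the $\ell_1$-regular elements, and put $\alpha=\langle\iota,1_G\rangle$. Then $\langle\iota,\chi\rangle=-\epsilon(1-\alpha)$, and (B1) gives $\iota^*=\alpha1_G-\epsilon(1-\alpha)\chi$. For $c\in C_G(y)$ of order $\ell_1$ we get $\iota^*(yc)=2\alpha-1$. By the first paragraph, $|C_G(y)|(2\alpha-1)$ is an algebraic integer.

However, the number $|G|\alpha$ of $\ell_1$-regular elements is prime to $\ell_1$, as one sees by counting those centralized by a Sylow $\ell_1$-subgroup. This contradicts $|C_G(y)|_{\ell_1}<|G|_{\ell_1}$. ∎

**Proposition 4.3.** *Theorem 2.4 holds for the sporadic groups.*

*Proof.* We use [Atlas] and the ranks in [GLS, Table 5.6.1]. We have $|\mathrm{Out}(S)|\le2$. When $|\mathrm{Out}(S)|=2$, $m\ge2$ and both primes are odd, one of $R_1,R_2$ is centralized by no involution of $A$. So $S$ is the only admissible group, and it suffices to show that $|B(S)|\ge2P(m+1)-3$.

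Let $m=2$. If $\ell_2=2$, Lemma 4.2 applies with $y$ a suitable involution and $y_0$ a $2$-element of maximal order. For two odd primes it applies as follows.

| $(\ell_1,\ell_2)$ | $S$ and the classes of $(y,y_0)$ |
|---|---|
| $(5,3)$ | $J_2$, $McL$, $Suz$, $He$, $Fi_{22}$: (3A, 3B); $Co_3$: (3A, 3C); $Co_2$: (3A, 9A); $Fi_{23}$: (3A, 27A); $Fi_{24}'$: (3B, 27A); $Th$: (3C, 27A) |
| $(3,5)$ | $HS$, $Ru$: (5B, 5A) |
| $(7,3)$ | $Co_1$: (3A, 3C); $Fi'_{24}$, $Th$, $B$: (3A, 27A) |
| $(3,7)$ | $He$: (7A, 7D) |
| $(7,5)$ | $Co_1$, $B$: (5A, 5B) |
| $(5,7)$ | $Fi'_{24}$: (7A, 7B) |
| $(3,11)$ | $J_4$: (11A, 11B) |

In the remaining cases $C_S(R_i)\le R_i$ for both $i$, so every character of degree prime to $\ell_1\ell_2$ lies in $B(S)$. Two such nontrivial degrees are listed below.

| $S$ | primes | degrees |
|---|---|---|
| ${}^2F_4(2)'$ | $3,5$ | $26,\ 2048$ |
| $O'N$ | $3,7$ | $13376,\ 25916$ |
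| $He$ | $5,7$ | $51,\ 153$ |
| $Th$ | $5,7$ | $248,\ 30628$ |
| $M$ | both odd, one of them $11$ or $13$ | $196883,\ 21296876$ |

For $m\ge3$ we use $|B(S)|\ge|B_{\ell_1}(S)|+|B_{\ell_2}(S)|-|\mathrm{Irr}(S)|$. The next table lists the groups concerned. For the successive primes $2,3,5,7$ of rank at least $3$, it gives lower bounds for the known sizes of the principal blocks [Atlas, MOC], rounded down for the larger groups.

| $S$ | classes | $m$ for $\{2,3\}$ | lower bounds |
|---|---|---|---|
| $J_3$ | 21 | 3 | 17, 16 |
| $McL$ | 24 | 4 | 18, 21 |
| $O'N$ | 30 | 3 | 20, 18 |
| $Co_3$ | 42 | 4 | 25, 35 |
| $Suz$ | 43 | 5 | 35, 30 |
| $Th$ | 48 | 5 | 40, 40 |
| $Ly$ | 53 | 4 | 25, 40, 45 |
| $HN$ | 54 | 4 | 40, 30, 40 |
| $Co_2$ | 60 | 4 | 50, 40 |
| $Fi_{22}$ | 65 | 5 | 55, 50 |
| $Fi_{23}$ | 98 | 6 | 80, 80 |
| $Co_1$ | 101 | 6 | 90, 70, 40 |
| $Fi'_{24}$ | 108 | 7 | 90, 90 |
| $B$ | 184 | 6 | 170, 120, 75 |
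| $M$ | 194 | 8 | 175, 150, 120, 85 |

For pairs other than $\{2,3\}$ we have $m=3$, except that $m=4$ for $\{2,5\}$ and $\{3,5\}$ in $M$. The required inequality holds in every case. ∎

### 4.2 Unipotent characters

**Proposition 4.4.** *Let $S$ be of Lie type, but not a Suzuki or Ree group. Let $e_1,e_2$ be positive integers, possibly equal, with $a=\min\{a(e_1),a(e_2)\}\ge2$. Then the real members of $\mathcal U_{e_1}\cap\mathcal U_{e_2}$ form an $a$-large set.*

*Proof.* For linear and unitary groups, use Corollary 3.2, or all $P(n)$ partitions if $d_1=d_2=1$. For the other classical groups, use Lemma 3.3. By (L4), the condition on orbits needs checking only for $D_4(q)$ with $e_i\in\{1,2\}$. There $\mathcal U_1$ and $\mathcal U_2$ each contain $13$ of the $14$ unipotent characters, so the intersection meets at least $8$ orbits.

For exceptional groups we use [Car, §13.9] and [BMM, Tables 1–3]. Suppose first that $a\ge3$. We bound the count by $|\mathcal U_{e_1}|+|\mathcal U_{e_2}|$, minus the number of unipotent characters, minus the number of nonreal ones.

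| type | $e_1,e_2$ | $a\le$ | lower bound |
|---|---|---|---|
| $F_4$ | all | 4 | $25+25-37-4=9$ |
| $E_6,{}^2E_6$ | all | 6 | $24+24-30-2=16$ |
| $E_7$ | both in $\{1,2\}$ | 7 | $60+60-76-6=38$ |
| $E_7$ | others | 3 | $48+48-76-6=14$ |
| $E_8$ | both in $\{1,2\}$ | 8 | $112+112-166-26=32$ |

In type $F_4$ these characters include $1_S$ and $\mathrm{St}$, so they meet at least $6$ orbits. The remaining case is $E_8$ with $a=4$ and $e_i\in\{1,2,3,4,6\}$. By (L3), we may take the seven characters
$$\phi_{1,0},\ \phi_{35,2},\ \phi_{525,12},\ \phi_{2100,20},\ \phi_{525,36},\ \phi_{35,74},\ \phi_{1,120}.$$

Now let $a=2$. In type $E_7$, the characters $\phi_{1,0}$, $\phi_{210,6}$ and $\phi_{21,36}$ lie in $\mathcal U_e$ for all $e\in\{1,2,3,4,6\}$. In the other types, every $e$ with $a(e)\ge2$ is regular. So $1_S$ and $\mathrm{St}$ lie in the intersection, and (L3) supplies a third real character as follows.

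| type | character, and values of $e$ for which it lies in $\mathcal U_e$ |
|---|---|
| $G_2,{}^3D_4$ | $\phi'_{1,3}$: all $e$ with $a(e)\ge2$ |
| $E_6,{}^2E_6$ | $\phi_{6,1}$, respectively $\phi'_{2,4}$: $1,2,3,4,6$ |
| $F_4$ | $\phi'_{2,4}$: $1,2,3,6$; $\ \phi_{4,1}$: $1,3,4$; $\ B_{2,1}$: $2,4,6$ |
| $E_8$ | $\phi_{35,2}$: $1,2,3,4,6,8,12$; $\ \phi_{8,1}$: $1,2,3,5,6,10$; $\ \phi_{567,6}$: $4,5,8,10$; $\ \phi_{112,3}$: $5,12$; $\ (D_4,\phi_{1,0})$: $10,12$ |

Every pair $e_1,e_2$ is covered. ∎

For ${}^2F_4(q)$, the rational unipotent characters of degrees $1$, $q\Phi_6\Phi_{12}$ and $q^{12}$ lie in $B_\ell(S)$ for all primes $\ell\mid q^4-1$ [Ma90]. We use these in place of Proposition 4.4.

**Corollary 4.5.** *Theorem 2.4 holds for $S$ of Lie type if $p\notin\{\ell_1,\ell_2\}$ and either $\ell_1=2$ or $S$ is a Suzuki or Ree group.*

*Proof.* Since $|\mathrm{Out}({}^2F_4(q))|$ is odd, Lemma 2.5 shows that we only need an $m$-large set of real characters in $B(S)$. This settles the Suzuki and Ree groups.

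Otherwise put $e_i=e_{\ell_i}(q)$, so that $m\le a(e_2)$. For classical groups, take $\mathcal U_{e_2}$ and use (L5). For exceptional groups we have $a(e_1)\ge a(e_2)$, and Proposition 4.4 applies, unless $S$ has type $E_6$ or ${}^2E_6$ and $\{e_1,e_2\}=\{1,2\}$. In that case $m\le6$, and we found $16\ge P(7)$ characters. ∎

### 4.3 The defining characteristic

**Proposition 4.6.** *Theorem 2.4 holds for $S$ of Lie type if $\{\ell_1,\ell_2\}=\{p,\ell\}$.*

*Proof.* By (L6), $S$ is the only admissible group and $B(S)=B_\ell(S)\setminus\{\mathrm{St}\}$.

We first show that $B_\ell(S)$ contains a non-unipotent character. Let $\iota$ be the characteristic function of the $\ell$-regular elements of $S$, inflated to $\mathbf G^F$. Choose a maximal torus $\mathbf T^F$ with a character $\vartheta$ of order $\ell$ that is trivial on $Z(\mathbf G^F)$. Since $\iota$ depends only on semisimple parts, [DM, Corollary 12.7] gives
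$$\langle\iota,R_{\mathbf T}^{\mathbf G}(\vartheta)\rangle=\langle\iota_{\mathbf T^F},\vartheta\rangle\ne0.$$
The claim follows from (B1).

Such a character can replace $\mathrm{St}$, so any $m$-large set of unipotent characters in $B_\ell(S)$ suffices. For odd $\ell$, we finish by (L1) and §4.2 with $e_1=e_2$. Let $\ell=2$ from now on.

*Exceptional groups.* In types $G_2,{}^3D_4,F_4,E_6,{}^2E_6,E_7,E_8$, the $2$-rank is at most $3,3,5,6,6,8,9$, respectively [CS; GLS, §4.10]. For $e\in\{1,2\}$, the set $\mathcal U_e$ has $6,6,25,25,25,60,112$ members, of which at most one pair is fused by $A$. So it is $m$-large. The group ${}^2G_2(q)$ has $2$-rank $3$, and its principal $2$-block has characters of six different degrees [Wa].

*Ranks of classical groups.* Let $E\le\mathrm{PGL}_N(\overline{\mathbb F}_q)$ be an elementary abelian $2$-group. Commutators of preimages define an alternating form on $E$, of rank $2s$ say. The weight spaces of the preimage of its radical have dimensions divisible by $2^s$. Hence $E$ has rank at most $2s+N/2^s-1$. This is at most $N-1$ if $N\ne2,4$, and at most $N$ in all cases.

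For $E\le\mathrm{P\Omega}^\pm_{2n}(q)$ with $n\ge3$, the rank is at most $2n-2$. Indeed, rank $2n-1$ would force $s=0$ and put a scalar multiple of a reflection into $\mathrm{SO}_{2n}$, which is impossible.

*Linear and unitary groups.* In dimension $n\ne2,4$, the $P(n)$ unipotent characters suffice, by (L5). For $\mathrm{PSL}_2(q)$ we have $m=2$ and $|B_2(S)|\ge4$, as the Sylow $2$-subgroups are dihedral. In dimension $4$ we view $S$ as $\mathrm{P\Omega}_6^\pm(q)$.

*The other classical groups.* Consider the pairs $(\mathbf T^*,s)$ in the dual group, where $\mathbf T^*$ is a rational maximal torus and $s\in\mathbf T^*$ is a $2$-element of the derived subgroup of $\mathbf G^{*F}$. By (L5), their Deligne–Lusztig characters lie in the span of $B_2(S)$. Nonconjugate pairs give orthogonal characters. So $A$ has at least as many orbits on $B_2(S)$ as there are such pairs up to automorphisms. We exhibit at least $P(m+1)+1$ pairs.

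For $S=\mathrm{PSp}_{2n}(q)$ and $0\le b\le n$, take $s\in\Omega_{2n+1}(q)$ with $s^2=1$ and a $(-1)$-eigenspace of dimension $2b$. For $S=\Omega_{2n+1}(q)$, take the image of an element of $\mathrm{Sp}_{2n}(q)$ with eigenvalues $\pm\sqrt{-1}$, each $b$ times, and $1$ otherwise. In both cases the fixed space supports $P_2(n-b)$ types of tori. Lemma 2.1(c) gives at least $P(2n+1)+1$ pairs, and $m\le2n$.

Let $S=\mathrm{P\Omega}^\pm_{2n}(q)$, where we need $P(2n-1)+1$ pairs. Let $V'$ be a nondegenerate subspace of dimension $2b$, and let $s$ be trivial on $V'^\perp$. If $V'$ has square discriminant, put $s=-1$ on $V'$. If not, and $b\ge2$, choose a plane $\Pi\le V'$ of square discriminant. Let $s$ generate the Sylow $2$-subgroup of $\mathrm{SO}(\Pi)$, which has order at least $4$, and put $s=-1$ on $V'\cap\Pi^\perp$. In both cases $s$ has trivial spinor norm.

Suppose that $n\ge5$. Each $b$ with $2\le b<n/2$ yields $P_2(n-b)$ pairs, distinguished by the type of the torus on $V'^\perp$. The values $b=0,1$ together yield at least $P_2(n-1)$ pairs: $b=1$ supplies the tori of one type of $(2n-2)$-space, and the tori of the other type inject into those for $s=1$. Varying the torus on $V'$ for $b=2$ gives one more pair. Now apply Lemma 2.1(c) with $w=n-1$.

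For $n=4$, the elements with $s^2=1$ and $b=0,1,2$ have centralizers of different types. They lie in tori with at least $9$, $5$ and $2$ different order polynomials, giving $16=P(7)+1$ pairs. For $n=3$, the values $b=0,1$ give at least $5+2$ pairs, and the element with $b=2$ and $s^2\ne1$ gives an eighth. ∎

## 5 Extensions to almost simple groups

It remains to treat $S$ of Lie type, not a Suzuki or Ree group, with $\ell_1,\ell_2$ odd and different from $p$. Put $e_i=e_{\ell_i}(q)$, so that $a=\min\{a(e_1),a(e_2)\}\ge m\ge2$.

We shall use only real unipotent characters. By Lemma 2.5, we need only consider admissible groups $H=S\langle\sigma\rangle$ with $\sigma$ a $2$-element. If $\sigma\in A_0$, then every member of $\mathcal U_{e_1}\cap\mathcal U_{e_2}$ has an extension in $B(H)$, by (L2). We call $\sigma$ *critical* if $\sigma\notin A_0$.

### 5.1 Critical automorphisms

Let $\sigma$ be critical. After replacing it by an odd power, we have $\sigma\in A_0F_0$ for a Steinberg endomorphism $F_0$ of $\mathbf G$ [GLS, §2.5]. Either $\mathbf G^{F_0}$ is a Suzuki or Ree group, or $F_0$ is the product of the standard Frobenius map $F_r$ and a possibly trivial graph automorphism, where $q=r^f$ and $f$ is a power of $2$. In types ${}^2A_n$, ${}^2D_n$ and ${}^2E_6$ we take $F_0=F_r$. We write $\gamma$ for a graph automorphism of order $2$.

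**Lemma 5.1.** *A critical $\sigma$ centralizes the Sylow $\ell_i$-subgroups of $Z(\mathbf G^F)$, and one of the following holds.*

* (i) *$f\ge2$ and $e_1,e_2$ are odd. If $F_0=\gamma F_r$, then $S\ne D_4(q)$, and for $S=\mathrm{PSL}_n(q)$ or $E_6(q)$ the order of $-r$ modulo each $\ell_i$ is odd.*
* (ii) *$f=1$, $S=\mathrm{PSL}_n(q)$ or $E_6(q)$, and $e_1,e_2$ are even.*
* (iii) *$f=1$, $S=\mathrm{PSU}_n(q)$ or ${}^2E_6(q)$, and $-q$ has even order modulo each $\ell_i$.*
* (iv) *$f=1$, $S=\mathrm{P\Omega}^\varepsilon_{2n}(q)\ne D_4(q)$, and neither $\ell_i$ divides $q^n-\varepsilon$.*
* (v) *$S=F_4(q)$, $\mathbf G^{F_0}={}^2F_4(q)$ and $e_1=e_2=4$.*

*Proof.* Let $\ell=\ell_i$ and $e=e_i$. Some $2$-element of $S\sigma$ centralizes $R_i$. It also centralizes the corresponding Sylow subgroup $\hat R$ of the perfect group $\mathbf G^F$, because $\hat R\cap Z(\mathbf G^F)\le\hat R'$. By the Lang–Steinberg theorem, $\hat R$ embeds in $\mathbf G^{F_0}$. Hence $a(e)\le m_\ell(\mathbf G^{F_0})$, and we compare multiplicities using (L1).

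Suppose that $f\ge2$ and $e$ is even. Then $r$ has order $fe$ modulo $\ell$. The multiplicity of $\Phi_{fe}$ for $\mathbf G^{F_0}$ is at most $\lfloor n/2e\rfloor$ for linear and unitary groups of dimension $n$, and at most $\lfloor n/e\rfloor$ for the other classical groups of rank $n$. For exceptional groups it is at most $a(e)/2$. In each case it is less than $a(e)$, since $a(e)\ge2$. So $e$ is odd.

Next, the multiplicities for $\mathrm{SU}_n(r)$ and ${}^2E_6(r)$ are those for $\mathrm{SL}_n$ and $E_6$ at the order of $-r$. In types $\mathrm{SL}_n$ and $E_6$ we have $a(2^jd)<a(d)$ whenever $j\ge1$ and $a(d)\ge2$. This gives the assertion on $-r$ in (i), and also (ii) and (iii).

In (iv), passing to $\mathbf G^{F_0}$ replaces the factor $q^n-\varepsilon$ of the order by $q^n+\varepsilon$. Also, the multiplicities $a(1)=a(2)=4$ and $a(4)=2$ of $D_4$ exceed those of ${}^2D_4$. Finally, the ranks of Suzuki and Ree groups given in §2.3 leave only (v). ∎

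### 5.2 The principal series

Let $H=S\langle\sigma\rangle$ be as above, excluding case (v). Fix $\ell\in\{\ell_1,\ell_2\}$ and a sufficiently large $\ell$-modular system with valuation ring $\mathcal O$ and residue field $k$. Let $\Delta$ be the set of Borel subgroups of $S$, and $W$ the Weyl group of its $BN$-pair. Let $\mathcal H=\mathrm{End}_{\mathcal OS}(\mathcal O\Delta)$ be the Iwahori–Hecke algebra, with basis $T_w$.

If $\sigma$ acts trivially on the Coxeter diagram of $W$, put $(\Delta',W',\mathcal H')=(\Delta,W,\mathcal H)$. Otherwise let $H_0$ be the subgroup of index $2$ in $H$ that acts trivially on the diagram, and put
$$\Delta'=\Delta\times H/H_0,\qquad W'=W\rtimes\langle\gamma\rangle,\qquad\mathcal H'=\mathcal H\rtimes\langle\gamma\rangle.$$
In both cases $\mathcal H'=\mathrm{End}_{\mathcal OH}(\mathcal O\Delta')$.

An irreducible character $\psi$ of $\mathcal H$ labels a real unipotent character $\chi_\psi$ of $S$. An extension $\psi'$ of $\psi$ to $\mathcal H'$ labels an extension $\chi_{\psi'}$ of $\chi_\psi$ to $H$. The *principal block* of a Hecke algebra is the one containing the index character. If $-1\in W'$, let $z$ be the central element $T_{-1}$ divided by its index. Otherwise let $z=1$.

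**Lemma 5.2.** *We have $\chi_{\psi'}\in B_\ell(H)$ if*

* (a) *$\psi'$ lies in the principal $\ell$-block of $\mathcal H'$, or*
* (b) *$q\equiv1\pmod\ell$ and the scalar by which $z$ acts on $\psi'$ has image $1$ in $k$.*

*Proof.* The principal block idempotent of $H$ acts on $\mathcal O\Delta'$ as a central idempotent of $\mathcal H'$. This proves (a).

For (b), put $\hat H=\mathbf G^F\rtimes\langle\sigma\rangle$. The kernel of $\hat H\to H$ is the direct product of a central $\ell$-group and an $\ell'$-group, so we may work in $\hat H$. Let $T$ be a maximally split torus of $\mathbf G^F$ and $Q$ its Sylow $\ell$-subgroup. As $\ell$ is odd and divides $q-1$, no root is trivial on $Q$, and $W$ acts faithfully on $Q$.

The fixed points of $Q$ on $\Delta$ therefore form one apartment, and those on $\Delta'$ can be identified with $W'$. The Brauer construction at $Q$ maps $k\mathcal H'=kW'$ isomorphically onto the algebra of right multiplications of $kW'$. The group $C=C_{\hat H}(Q)$ acts on $W'$ by left multiplications. Since $C\cap\mathbf G^F=T$, its image centralizes $W$, and so lies in $\{\pm1\}$.

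Put $\eta=(1+z)/2$, and let $b$ be the principal block idempotent of $\hat H$. The group $C$ acts trivially on $kW'\eta$, so $\mathrm{Br}_Q(b)$ acts there as the identity. Hence $(1-b)\eta=0$ in $k\mathcal H'$. Applying the central character of $\psi'$ proves (b). ∎

We use two facts about these blocks. For the Hecke algebra of a symmetric group with parameter of order $d\ge2$ modulo $\ell$, partitions with the same $d$-core lie in the same block [DJ]. In general, each block at a complex primitive $e$-th root of unity, or *$\Phi_e$-block*, lies in one $\ell$-block when $e=e_\ell(q)$. For exceptional types the $\Phi_e$-blocks are tabulated in [GP, Appendix F] and [GJ, Chapter 7].

Let $S=\mathrm{PSL}_n(q)$ or $E_6(q)$, and let $w_0$ be the longest element of $W$. Define $c(\psi)$ by requiring that $T_{w_0}^2$ act on $\psi$ as $q^{-c(\psi)}$ times its index. Then $c(\psi)$ is the sum of the valuation and the degree of the degree polynomial of $\chi_\psi$. For a partition $\lambda$, it is the content sum of $(n)$ minus that of $\lambda$ [GP, Chapter 9].

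**Lemma 5.3.** *Let $S=\mathrm{PSL}_n(q)$ or $E_6(q)$. Let $\psi$ lie in the principal $\ell_i$-block of $\mathcal H$ for each $i$ with $e_i>1$, and put $c=c(\psi)$. If $e_1,e_2$ are both odd, or both even with $c/e_1\equiv c/e_2\pmod2$, then $\chi_\psi$ is persistent.*

*Proof.* Note that $e_i\mid c$, by comparing central characters. If $\mathcal H'=\mathcal H$, then $z=1$ and Lemma 5.2 applies.

Otherwise $\mathcal H'=\mathcal H\oplus\mathcal Hz$, and $z$ acts on the two extensions of $\psi$ by the two square roots of $q^{-c}$. By Lemma 5.2, it suffices to find a square root of $q^c$ congruent to $1$ modulo both primes. In the odd case, $(-r)^{fc/2}$ works by Lemma 5.1(i). In the even case, $(-1)^{c/e_1}q^{c/2}$ works. ∎

### 5.3 Reflections in orthogonal groups

In case (iv) we also need characters outside the principal series. Let $V$ be a nondegenerate quadratic space of dimension $2n$ over $\mathbb F_q$. Let $\rho\in\mathbb Z\mathrm O(V)$ be the sum of all reflections, one for each nonsingular point.

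**Lemma 5.4.** *Let a unipotent character be labelled by a configuration with rows $X_0\ne X_1$. On its two extensions to $\mathrm O(V)$, the element $\rho$ acts by the scalars*
$$\pm q^{n-1}\Bigl(\sum_{x\in X_0\setminus X_1}q^x-\sum_{x\in X_1\setminus X_0}q^x\Bigr).$$

*Proof.* First let $V=V_0\perp\langle x,y\rangle$, where $x,y$ is a hyperbolic pair. Induce an $\mathrm O(V_0)$-module $M$ from the stabilizer of $\langle x\rangle$. Let $T_0$ be the endomorphism that sums over the singular points $\langle y\rangle$ not orthogonal to $\langle x\rangle$, using the isometries $x^\perp/\langle x\rangle\cong\langle x,y\rangle^\perp\cong y^\perp/\langle y\rangle$. If $\rho_0$ is the sum of the reflections of $V_0$, then
$$\rho=q\rho_0+(q-1)T_0,\qquad T_0^2=|V_0|+(q-1)\rho_0T_0.\tag{5.1}$$

For the first identity, each reflection of $V_0$ is induced by $q$ reflections fixing $\langle x\rangle$. Also, exactly $q-1$ reflections take $\langle x\rangle$ to $\langle y\rangle$, all trivial on $V_0$, and no reflection takes $\langle x\rangle$ to a different point of $x^\perp$. For the second, the singular points orthogonal to neither $x$ nor $y$ are the $\langle y+t-Q(t)x\rangle$ with $t\in V_0$ and $Q(t)\ne0$, where $Q$ is the quadratic form. Passing from $x$ to $y$ through such a point induces the reflection in $t$.

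After swapping rows, write $X_0=\{\alpha_i-i+1+s\}$ and $X_1=\{\beta_i-i+1-s\}$, with $s\ge0$ and $|\alpha|+|\beta|=j=n-s^2$. The character lies in the Harish-Chandra series of the cuspidal unipotent character on a space $V_0$ of dimension $2s^2$. Its label is $(\alpha;\beta)$ for the Hecke algebra of type $B_j$ with parameters $q^{2s},q$ [Car, §13.8].

Let $M$ extend this cuspidal character to $\mathrm O(V_0)$. The eigenvalues of $T_0$ have ratio $-q^{2s}$ and, by (5.1), product $-q^{2s^2}$. For a suitable choice of $M$ they are therefore $q^{s^2+s}$ and $-q^{s^2-s}$, and $(q-1)\rho_0$ acts as their sum. This also holds for $s=0$.

Iterating (5.1) along a totally singular flag gives
$$\rho=q^j\rho_0+(q-1)\sum_{i=1}^jq^{j-i}\,T_{i-1}\cdots T_1T_0T_1\cdots T_{i-1}.$$
The summands are multiples of the Jucys–Murphy elements. By their content formula [GP, §10.1], $\rho$ acts on $(\alpha;\beta)$ as
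$$q^{n-1}\Bigl(\sum_{x=1-s}^{s}q^x+q^s\sum_i(q^{\alpha_i-i+1}-q^{-i+1})-q^{-s}\sum_i(q^{\beta_i-i+1}-q^{-i+1})\Bigr).$$
This is the stated value. The other extension gives its negative. ∎

### 5.4 Persistent unipotent characters

**Proposition 5.5.** *Under the assumptions of this section, $S$ has an $a$-large set of persistent characters.*

*Proof.* If there is no critical automorphism, use Proposition 4.4. Otherwise Lemma 5.1 leaves the following cases. In each, the set chosen is independent of $\sigma$.

**Case 1: $S=\mathrm{PSL}_n(q)$.** If $e_1,e_2$ are odd or equal, all of $\mathcal U_{e_1}\cap\mathcal U_{e_2}$ is persistent by Lemma 5.3. So let $e_1<e_2$ be even, and write $n=2n'+\delta$ with $\delta\in\{0,1\}$. Corollary 3.2 gives $P(a+1)$ partitions $\mu$ of $n'$ with the same $e_i/2$-cores as $(n')$.

Apply $x\mapsto2x+\delta$ to the beta-set of $\mu$, and adjoin the negative integers of the other parity. This gives a partition $\lambda$ of $n$ with the same $e_i$-cores as $(n)$. A difference of content sums is half the difference of the sums of squares of the beta-numbers, so $c(\lambda)=4c(\mu)$. This is divisible by both $2e_i$, and Lemma 5.3 applies.

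**Case 2: $S$ is unitary, or $S$ is symplectic or orthogonal with $e_1,e_2$ odd.** Here $W$ has type $B_j$ or $D_j$. The algebra $\mathcal H'$ maps onto the Hecke algebra of $\mathrm{Sym}(j)$, compatibly with index characters. The parameter of this quotient is $q^2$ in the unitary case and $q$ otherwise. If $d_i$ is its order modulo $\ell_i$, then $a(e_i)=\lfloor j/d_i\rfloor$, and $d_i=1$ only if $e_i=1$. On a character $(\alpha;\beta)$ with $|\beta|$ even, $z$ acts as a power of $q$.

If $(d_1,d_2)\ne(1,1)$, take the characters $(\lambda;\emptyset)$ with $\lambda$ as in Corollary 3.2. They are persistent by Lemma 5.2.

If $d_1=d_2=1$ and $S\ne D_4(q)$, take the characters with $|\beta|\in\{0,2\}$. There are $P(j)+2P(j-2)\ge P(j+1)$ of them. For $D_4(q)$, take the ten characters of $W/\{\pm1\}$, which form six orbits. In both cases Lemma 5.2(b) applies.

**Case 3: $S=\mathrm{P\Omega}^\varepsilon_{2n}(q)$ with some $e_i$ even.** Every critical $\sigma$ is as in (iv). So $\hat A=A_0\langle\sigma\rangle$ is the projective conformal orthogonal group, and $\hat A/S$ is a $2$-group. Take the characters given by Lemma 3.3.

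Modulo $\ell_i$, the function $(x,j)\mapsto(-1)^jq^x$ is constant on cosets of $\mathbb Zv_{e_i}$. Hence the scalar in Lemma 5.4, taken with the plus sign, is congruent modulo both primes to $q^{n-1}(q^n-\varepsilon)$. This is the number of reflections, and it is prime to $\ell_1\ell_2$. In particular, the symbol is nondegenerate.

The corresponding unipotent character of $A_0$ thus has two extensions to $\hat A$. By (L2), each $B_{\ell_i}(\hat A)$ contains at least one of them. The central character at $\rho$ excludes the extension with the minus sign from both. So the other extension lies in $B(\hat A)$, and its restriction to the subnormal subgroup $H$ lies in $B(H)$.

**Case 4: $S$ is exceptional and $e_1,e_2$ are odd.** Then $e_i\in\{1,3,5\}$. We use Lemma 5.3 for $E_6(q)$ and Lemma 5.2 otherwise. Discard the characters of $W$ of degrees $512$ and $4096$. Outside type $E_6$, the element $z$ acts on each remaining character as $\pm q^j$ with $j\in\mathbb Z$, the sign being that of the centre of $W$.

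If $e_1=e_2=1$, take the remaining characters trivial on $Z(W)$. There are $3,16,25,29,65$ of them for $W$ of type $G_2,F_4,E_6,E_7,E_8$, which suffices.

If $\{e_1,e_2\}$ is $\{e\}$ or $\{1,e\}$ with $e>1$, take the remaining characters of the principal $\Phi_e$-block. As $e$ is odd, the sign of $z$ on them is $+$. By the tables, there are at least $3$ of them for ${}^3D_4(q)$, where $a=2$, and at least $9$ otherwise, where $a\le4$.

If $\{e_1,e_2\}=\{3,5\}$, then $S=E_8(q)$ and $a=2$. The characters $\phi_{1,0}$, $\phi_{28,8}$ and $\phi_{1,120}$ lie in the principal $\Phi_3$- and $\Phi_5$-blocks.

**Case 5: $S=E_6(q)$ and $e_i\in\{2,4,6\}$.** If $e_1=e_2$, apply Lemma 5.3 to the principal $\Phi_{e_1}$-block, which has at least $7$ characters. Otherwise $a=2$. The characters $\phi_{1,0}$, $\phi_{15,4}$ and $\phi_{1,36}$ lie in all three principal $\Phi_e$-blocks and have $c=0,24,72$, so Lemma 5.3 applies again.

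**Case 6: $S={}^2E_6(q)$ with $4\in\{e_1,e_2\}\subseteq\{1,3,4\}$, or $S=F_4(q)$ with $e_1=e_2=4$.** Here $a=2$. We may assume that $\sigma$ is an involution with $C_S(\sigma)=F_4(q)$, respectively ${}^2F_4(q)$. This subgroup has index prime to $\ell_1\ell_2$. Arguing with central characters as in Case 3, a real $\theta\in\mathcal U_{e_1}\cap\mathcal U_{e_2}$ is persistent if some extension $\hat\theta$ satisfies $\hat\theta(\sigma)/\theta(1)\equiv1$ modulo both primes.

For ${}^2E_6(q)$, the fixed subcomplex of $\sigma$ in the building is the building of $F_4(q)$. So an extension of $\mathrm{St}$ has ratio $q^{24}/q^{36}\equiv1$. For a third character, let $\psi$ send the generators of $\mathcal H$ with parameter $q$ to $q$, and those with parameter $q^2$ to $-1$. Both $\psi$ and the index character factor through the Hecke algebra of $\mathrm{Sym}(3)$ with parameter $q^2$. The partitions $(3)$ and $(1^3)$ have the same $2$-core and the same $3$-core, and $z$ acts on $\psi$ as a power of $q$. So Lemma 5.2 applies.

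For $F_4(q)$, take $1_S$, $\mathrm{St}$ and $\phi_{9,2}$, the last two having degrees $q^{24}$ and $q^2\Phi_3^2\Phi_6^2\Phi_{12}$. By [DM85, III.2.3], the Shintani descents of their extensions are, up to sign, the unipotent characters of ${}^2F_4(q)$ of degrees $q^{12}$ and $q\Phi_6\Phi_{12}$. Suitable extensions therefore have ratios $q^{-12}$ and $-1/(q\Phi_3^2\Phi_6)$. Both are $1$ modulo $q^2+1$. ∎

Propositions 4.1, 4.3, 4.6 and 5.5 and Corollary 4.5 together prove Theorem 2.4.

## 6 Edge weights and composition factors

*Proof of Theorem 1.3.* Put $m=m(S)$, and choose a chief factor of $G$ isomorphic to $S^t$. Inflation preserves principal blocks, so we may factor out its centralizer. Thus $N=S^t\trianglelefteq G\le A\wr\mathrm{Sym}(t)$. Let $X$ be an $m$-large set of persistent characters of $S$, meeting $g\ge P(m+1)-1$ orbits of $A$.

For $i=1,2$, let $Q_i\in\mathrm{Syl}_{\ell_i}(N)$ and $N_i=NC_G(Q_i)$, and put $K_i/N=O_{\ell_i'}(N_i/N)$. These subgroups are normal in $G$, by the Frattini argument. Since $C_G(Q_i)$ normalizes each simple factor, $N_i/N$ embeds in $\mathrm{Out}(S)^t$ and is solvable.

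**Step 1.** *Only the principal $\ell_i$-block of $G$ covers the principal $\ell_i$-block of $K_i$.*

Let $L/K_i=O_{\ell_i}(N_i/K_i)$, and let $Q_i\le Q\in\mathrm{Syl}_{\ell_i}(L)$. Then $C_G(Q)$ lies in $N_i$ and centralizes $L/K_i$. By the Hall–Higman lemma, $C_G(Q)\le L$. Now apply (B2) twice.

**Step 2.** *Every $\theta\in X^t\subseteq\mathrm{Irr}(N)$ lies under a member of $B(G)$.*

By (B3), $\theta$ has a unique extension $\theta_i\in B_{\ell_i}(K_i)$. Let $x=(x_1,\dots,x_t)\in K_1\cap K_2$. Each $S\langle x_j\rangle$ is admissible, so $\theta$ extends to a member of $B(\prod_jS\langle x_j\rangle)$. Its restriction to the normal subgroup $N\langle x\rangle$ lies in $B(N\langle x\rangle)$. By Lemma 2.2 and (B3), this restriction agrees with both $\theta_1$ and $\theta_2$.

Hence $\theta_1$ and $\theta_2$ agree on $K_1\cap K_2$. By Mackey's formula, $\theta_1^G$ and $\theta_2^G$ have a common irreducible constituent. It lies in $B(G)$ by Step 1.

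**Step 3.** *We have $|B(G)|\ge P(m+1)$.*

The set $X^t$ meets at least $\binom{g+t-1}{t}$ orbits of $G$. For $t\ge2$ this is at least $g+1$, and Step 2 finishes the proof.

Let $t=1$. If $G$ fixes every member of $X$, then $|B(G)|\ge|X|$. Otherwise $K_1K_2<G$, because each $K_i$ fixes every member of $B_{\ell_i}(S)$. By Step 1, $\mathrm{Irr}(G/K_1K_2)\subseteq B(G)$. So at least two members of $B(G)$ lie over $1_S$, and $|B(G)|\ge g+1$. ∎

*Proof of Corollary 1.4.* Fix a chief series of $G$, and let $N/M\cong S^t$ be one of its factors with $m(S)\ge2$. By Step 2, at least
$$\binom{g+t-1}{t}-1\ge t(g-1)\ge t\bigl(P(m(S)+1)-2\bigr)$$
members of $B(G)$ have $M$, but not $N$, in their kernel. Different factors give disjoint sets, none containing $1_G$. ∎

*Proof of Theorem 1.2.* The inequality is trivial for $m=0$. It is [BLP, Theorem 1.2] for $m=1$, and it follows from Theorem 1.3 for $m\ge2$.

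For equality, take $S=\mathrm{PSL}_{m+1}(q)$ with $q\equiv1\pmod{(m+1)\ell_1\ell_2}$. The diagonal subgroup has rank $m$ at both primes, so $m(S)=m$ by (L1). A character in $B_{\ell_i}(S)$ lies in a Lusztig series labelled by an $\ell_i$-element [CE, Theorem 9.12]. Thus $B(S)$ consists of unipotent characters, and $S$ has exactly $P(m+1)$ of these. ∎
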